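\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Pb{\mathbb P}
\def\E{\mathbb E\,}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\bY{\mathbf Y}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\tN{\widetilde N}
\def\hN{\widehat N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Normal approximation for the number of real roots of Kostlan Shub Smale systems: the full range and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the number of real roots of a square Kostlan-Shub-Smale system to be asymptotically normal, when the number $m$ of variables and the degrees vary arbitrarily. For a common degree $d\ge2$ the condition is $d^m\to\infty$. For fixed $m$ we prove a local limit theorem with an Edgeworth expansion of every order, and we show that the Kolmogorov distance to the normal law has exact order $d^{-m/4}$.\\

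AMS Classification Primary 60F05, 30C15, Secondary 60G60, 65H10.
\end{abstract}

\tableofcontents

\section{Introduction}

The study of real roots of random polynomial systems goes back to Kostlan \cite{Kos} and to Shub and Smale \cite{SS}. In their model, $m$ equations of degrees $d_1,\dots,d_m$ in $m$ unknowns have on average $\sqrt{d_1\cdots d_m}$ real solutions. The fluctuations around this value have been examined in two regimes.

In the first regime $m$ is fixed and the common degree $d$ grows. Dalmao \cite{D} proved a Central Limit Theorem (CLT) for $m=1$. Armentano, Aza\"is, Dalmao and Le\'on obtained the asymptotic variance \cite{AADL1} and then the CLT \cite{AADL2} for every $m$. The asymptotics of all moments are due to Ancona and Letendre \cite{AL} for $m=1$, and to Ancona, Gass, Letendre and Stecconi \cite{AGLS} in general. These theorems give no rate of convergence in distribution. The closest quantitative result we know is that of Wang, Lu and Liu \cite{WLL} on Weyl polynomials in one variable: a Berry-Esseen bound with a logarithmic factor, which they expect to be removable.

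In the second regime $m$ grows. Wschebor \cite{W} proved concentration around the mean for a common degree $d\ge3$. Subag \cite{Su} extended it to arbitrary degrees, with the bound $O(m^{-1/2})$ for the relative variance. We know of no limit law in this regime.

\medskip
In this paper we decide exactly when the CLT holds, with no restriction on $m$ or on the degrees. The answer involves the parity of the smallest degree. As $m\to\infty$ we also find the asymptotic variance, uniformly in the degrees. In the setting of \cite{AADL2} we determine the law of the number of roots up to any power of $1/d$ in total variation, and this yields the optimal rate in the CLT.

Several tools are borrowed. The chaotic expansion and the covariance computations come from \cite{AADL1,AADL2}. Our bound near the diagonal, and the conditioning on one column of the Jacobian, are close to those in \cite{Su}. Finite-range approximation of zero counts goes back to Cuzick \cite{Cu} and is made quantitative in \cite{WLL}. Bounding a characteristic function by conditioning outside separated blocks is in the spirit of G\"otze and Hipp \cite{GH}. Transversality and barrier arguments follow Nazarov and Sodin \cite{NS}, and low-degree approximation combined with B\'ezout's theorem is used as in Diatta and Lerario \cite{DL}. The main new ingredients are an upper bound for the Rice kernel that is exact to second order uniformly in the degrees, and a local perturbation that removes exactly two roots.\\

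\noindent\textbf{Outline of the paper:} Section 2 states the theorems and Section 3 sketches the arguments. Section 4 collects preliminaries. The theorems are proved in Section 5, using lemmas whose proofs are given in Section 6.

\noindent\textbf{Some remarks on the notation:} Integrals over spheres refer to the uniform probability. We write $\xi$ for a standard normal variable, $\varphi$ for its density, $H_p$ for the monic Hermite polynomials, $\|\cdot\|_p$ for the norm of $L^p(\Pb)$, and $B_R$ for the closed ball of radius $R$ in $\R^m$. The positive constants $C,c$ may vary; they are absolute unless otherwise stated. A quantity is $O(d^{-\infty})$ if it is $O(d^{-A})$ for every $A$.

\section{Main results}

A Kostlan-Shub-Smale (KSS) system of degrees $d_1,\dots,d_m$ is
\[
P_\ell(x)=\sum_{|\boldsymbol j|\le d_\ell}a^{(\ell)}_{\boldsymbol j}x^{\boldsymbol j},\qquad x\in\R^m,\quad \ell=1,\dots,m,
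\]
where the coefficients are independent centered normal variables with variances $d_\ell!/(j_1!\cdots j_m!\,(d_\ell-|\boldsymbol j|)!)$. We assume $d_\ell\ge2$. Nothing is lost, since a linear equation merely reduces $m$ by one. Let $N$ be the number of real roots, and put
\[
D=d_1\cdots d_m,\qquad \mu=\E N=\sqrt D,\qquad \sigma^2=\Var N,\qquad \tN=\frac{N-\mu}{\sigma}.
\]
Throughout, $d=\min_\ell d_\ell$, and $k_*$ is the number of equations of degree $d$. Define
\[
\omega=\begin{cases}d+m&\text{if $d$ is odd},\\ d+k_*&\text{if $d$ is even}.\end{cases}
\]

\begin{theorem}\label{t:crit}
Along an arbitrary sequence of KSS systems, $\tN$ converges in distribution to $\xi$ if and only if $\omega\to\infty$. In particular, for a common degree $d\geq 2$, the CLT holds if and only if $d^m\to\infty$.
\end{theorem}

The next two theorems are quantitative. Set
\begin{equation}\label{e:V}
M(j)=\prod_{i=0}^{j-1}\frac{2i+1}{m+2i+1},\qquad
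V=\frac{m+2}{2m}\sum_{\ell=1}^m\frac{(d_\ell-1)^2\,M(d_\ell)}{(2d_\ell-1)(2d_\ell-3)}.
\end{equation}

\begin{theorem}\label{t:high}
There are absolute constants $m_0$ and $C$ such that, for $m\ge m_0$ and all degrees,
\[
V\le\frac{\Var N}{D}\le\Big(1+\frac Cm\Big)V,\qquad
d_W(\tN,\xi)\le C\Big(\frac1{\sqrt m}+\frac{\mathbf 1_{\{d\text{ even}\}}}{\sqrt{k_*d}}\Big),
\]
where $d_W$ is the Wasserstein-$1$ distance.
\end{theorem}

For a common degree the distance is therefore $O(m^{-1/2})$, uniformly in $d$. If this degree is fixed and $m\to\infty$, then, with $(-1)!!=1$,
\[
\frac{\Var N}{d^m}\sim\frac{(d-1)^2(2d-5)!!}{2m^{d-1}}.
\]
(As we recall it, \cite[Chapter 12]{AW} states different equivalents, with a factor $\log m$ for $d=2,3$. We make no use of them.)

Let $\kappa_p$ be the $p$-th cumulant of $N$, and $\lambda_p=\kappa_p/\sigma^p$. Let $\Pi_j(z)$ be the coefficient of $\varepsilon^j$ in the formal series $\exp(\sum_{p\ge3}\lambda_p\varepsilon^{p-2}z^p/p!)$. The Edgeworth polynomial $Q_j$ is obtained from $\Pi_j$ by replacing each $z^p$ with $H_p$. Thus $Q_0=1$ and $Q_1=\lambda_3H_3/6$.

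\begin{theorem}\label{t:llt}
Fix $m\ge1$ and $\Lambda\ge1$. Assume $\max_\ell d_\ell\le\Lambda d$, put $n=d^{m/2}$, and let $d\to\infty$. Then $\sigma^2\asymp n$ and $\kappa_p=O(n)$ for every $p$. For $a\in D+2\mathbb Z$ put $x_a=(a-\mu)/\sigma$ and
\[
e_k(a)=\Pb(N=a)-\frac2\sigma\,\varphi(x_a)\sum_{j=0}^{k-1}Q_j(x_a).
\]
For every $k\ge1$,
\[
\sup_a|e_k(a)|=O(n^{-(k+1)/2}),\qquad \sum_a|e_k(a)|=O(n^{-k/2}).
\]
Moreover,
\[
\sup_{x\in\R}\big|\Pb(\tN\le x)-\Pb(\xi\le x)\big|\asymp d^{-m/4}.
\]
The implicit constants depend only on $m$, $\Lambda$, and $k$ or $p$.
\end{theorem}

\begin{remark}
For unequal degrees, $D\to\infty$ does not imply the CLT, even when $m\to\infty$. For the degrees $(2,4,\dots,4)$, Lemma \ref{l:chaos} and \eqref{e:close} below show that $\tN$ converges to $(1-\xi^2)/\sqrt2$.
\end{remark}

\begin{remark}
We do not claim that the rate $m^{-1/2}$ in Theorem \ref{t:high} is sharp. For fixed $m$ and unbounded ratios $d_\ell/d$, we prove the CLT without a rate.
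\end{remark}

\section{Outline of the proof}

When $m$ is large, the second chaotic component of $N/\mu$ carries almost all of the variance. This component is an explicit weighted sum of chi-square variables, with variance $V$. Since $V$ is automatically a lower bound for $\Var(N/\mu)$, only an upper bound for the Rice kernel is needed. The weights come from spherical harmonics. A weight can remain macroscopic only if it belongs to a constant harmonic, which occurs only in even degree. This explains the role of parity.

When $m$ is fixed, we write the system as an integral of white noise against a kernel localized at scale $d^{-1/2}$. Up to an error $O(d^{-\infty})$, $N$ is then a sum of bounded, locally dependent variables. Cumulant bounds control its characteristic function at small frequencies. For the other frequencies we use many distant sites, at each of which a small perturbation removes two roots with probability bounded below.

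Finally, equations of degree much larger than $d$ can be averaged out at negligible cost. This completes the criterion.

\section{Preliminaries}

\subsection{Homogeneous version of the system}

Let $\bY=(Y_1,\dots,Y_m)$ be the homogenized system on $\R^{m+1}$. Its components are independent, with $\E Y_\ell(s)Y_\ell(t)=\ip st^{d_\ell}$. Almost surely $N$ equals the number $N(\bY)$ of real projective zeros. Almost surely there are also exactly $D$ complex projective zeros, and the non-real ones come in conjugate pairs. Hence $0\le N\le D$ and $N\equiv D\pmod 2$. We write $X=N/\mu$.

\subsection{Angular change of variable}

For independent uniform points $s,t\in S^m$, let $\nu$ be the law of $\theta=\arccos|\ip st|\in[0,\pi/2]$. Its density is $c_m\sin^{m-1}\theta$, with $c_m\le C\sqrt m$. We always write $u=\cos^2\theta$. This variable has the Beta$(\frac12,\frac m2)$ law, so in terms of rising factorials
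\begin{equation}\label{e:beta}
\int u^a(1-u)^b\,d\nu=\frac{(\frac12)_a(\frac m2)_b}{(\frac{m+1}2)_{a+b}},\qquad \int u^j\,d\nu=M(j).
\end{equation}
For fixed $m$, $M(j)\asymp j^{-m/2}$.

\subsection{Covariances}

Let $G(t)$ be the $m\times m$ matrix with rows $G_\ell(t)=\nabla Y_\ell(t)/\sqrt{d_\ell}$, the gradient being taken along $S^m$. The entries of $\bY(t)$ and $G(t)$ are independent standard normal variables.

For $s,t$ at angle $\theta$, choose frames whose first vectors follow the great circle through $s$ and $t$ and whose other vectors coincide. Differentiating $\ip st^{d_\ell}$, as in \cite{AADL2}, shows that the nonzero covariances between the two points are
\begin{align*}
\E Y_\ell(s)Y_\ell(t)&=\cC_\ell=\cos^{d_\ell}\theta,\\
\E Y_\ell(s)G_{\ell1}(t)=-\E G_{\ell1}(s)Y_\ell(t)&=\cA_\ell=-\sqrt{d_\ell}\cos^{d_\ell-1}\theta\sin\theta,\\
\E G_{\ell1}(s)G_{\ell1}(t)&=\cB_\ell=\cos^{d_\ell-2}\theta\,(1-d_\ell\sin^2\theta),\\
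\E G_{\ell j}(s)G_{\ell j}(t)&=\cD_\ell=\cos^{d_\ell-1}\theta\qquad(j\ge2).
\end{align*}
All four lie in $[-1,1]$. Conditioning on $\bY(s)=\bY(t)=0$ changes only the first columns. The variables $G_{\ell1}(s),G_{\ell1}(t)$ then have variance $1-\delta_\ell$ and covariance $\tau_\ell$, where
\[
\delta_\ell=\frac{\cA_\ell^2}{1-\cC_\ell^2}=\frac{d_\ell u^{d_\ell-1}}{1+u+\dots+u^{d_\ell-1}},\qquad \tau_\ell=\cB_\ell-\delta_\ell\cC_\ell.
\]
We have $\cC_\ell^2\le\delta_\ell\le u^{(d_\ell-1)/2}$, the upper bound by the inequality of arithmetic and geometric means.

\subsection{Rice formula and variance}

For a square matrix $G$ let $f(G)$ be $|\det G|$ divided by its mean under the standard Gaussian law. The Rice formulas \cite[Chapter 6]{AW}, together with $\E N=\mu$, give
\begin{align}
\E[X\Psi]&=\int_{S^m}\E[f(G(t))\Psi\mid\bY(t)=0]\,dt,\label{e:rice1}\\
\E X^2&=\frac1\mu+\int K\,d\nu.\label{e:rice2}
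\end{align}
Here $\Psi$ is any continuous function of the coefficients with polynomial growth, and
\[
K(\theta)=\prod_\ell(1-\cC_\ell^2)^{-1/2}\;\E[f(G(s))f(G(t))\mid\bY(s)=\bY(t)=0].
\]
Define
\begin{align*}
K_2&=\sum_\ell\Big(\frac{\cC_\ell^2}2-\frac{\cA_\ell^2}m+\frac{\cB_\ell^2+(m-1)\cD_\ell^2}{2m^2}\Big),\\
w_\ell&=\cC_\ell^2+\frac{\cA_\ell^2+\cD_\ell^2}m+\frac{\cB_\ell^2}{m^2},\qquad w=\sum_\ell w_\ell.
\end{align*}
Note that $|K_2|\le w\le4m$. The following lemma is proved in Section \ref{s:kernel}.

\begin{lemma}\label{l:K}
Let $\psi(u)=(1-u)/(1-u^d)=(1+u+\dots+u^{d-1})^{-1}$.
\begin{enumerate}
\item For all $m$ and $\theta$, $K(\theta)\sin^{m-1}\theta\le C\sqrt m\,\psi(u)^{(m-1)/2}$.
\item If $m\ge m_0$ and $u^d\le1/m$, then $K\le1+K_2+C(w^2+w/m)$.
\item $\int(w^2+w/m)\,d\nu\le\frac Cm\sum_\ell M(d_\ell)$.
\end{enumerate}
\end{lemma}

\subsection{The second chaos}

Let
\[
T=\int_{S^m}T(t)\,dt,\qquad T(t)=\frac12\sum_\ell\Big(\frac{|G_\ell(t)|^2}m-Y_\ell(t)^2\Big).
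\]
The next lemma is proved in Section \ref{s:anc}.

\begin{lemma}\label{l:chaos}
For all $m$ and all degrees,
\[
\Var T=\int K_2\,d\nu=V,\qquad \E(X-1-T)^2=\Var X-V,
\]
and $\frac18\sum_\ell M(d_\ell)\le V\le\frac12\sum_\ell M(d_\ell)$. Moreover, $T=\sum_ia_i(\xi_i^2-1)$ with independent standard normal $\xi_i$. Each equation of even degree contributes one coefficient equal to $-M(d_\ell/2)/2$. All the other coefficients satisfy $a_i^2\le V/m$.
\end{lemma}

\subsection{Cumulants and dependency graphs}

A dependency graph for a family of random variables is a graph on the index set such that disjoint subfamilies joined by no edge are independent. We use the following bound of F\'eray, M\'eliot and Nikeghbali.

\begin{lemma}[{\cite[Chapter 9]{FMN}}]\label{l:FMN}
Let $Z_1,\dots,Z_I$ be bounded in absolute value by $b$, with a dependency graph in which every vertex has fewer than $g$ neighbours. Then the $p$-th cumulant of $\sum_iZ_i$ is at most $I(2g)^{p-1}p^{p-2}b^p$ in absolute value.
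\end{lemma}

\section{Proofs of the theorems}

\subsection{Many variables: proof of Theorem \ref{t:high}}

\noindent{\sc Variance.} The lower bound is in Lemma \ref{l:chaos}. Let $u_0=\cos^2\theta_0=m^{-1/d}$, so that $u_0\ge m^{-1/2}$. By \eqref{e:rice2} and Lemmas \ref{l:K} and \ref{l:chaos},
\[
\Var X\le V+\frac{CV}m+\mathcal R,\qquad \mathcal R=\frac1\mu+\int_0^{\theta_0}(K+w)\,d\nu.
\]
For $\theta\le\theta_0$ we have $1-u\le\psi(u)\le\psi(u_0)=(1-u_0)/(1-1/m)$. Also $\theta_0\le\frac\pi2\sqrt{1-u_0}$ and $1/\mu\le d^{-m/2}\le\psi(u_0)^{m/2}$. Lemma \ref{l:K}(1) and $w\le4m$ thus give
\[
\mathcal R\le Cm^{3/2}(1-u_0)^{m/2}.
\]
On the other hand, integrating $u^d$ against the Beta density over $[u_0^3,u_0^2]$ alone,
\[
M(d)\ge\tfrac12m^{-3}(1-u_0^2)^{m/2-1}u_0^2(1-u_0)\ge cm^{-4}e^{c\sqrt m}(1-u_0)^{m/2}.
\]
Therefore $\mathcal R\le CM(d)/m\le CV/m$, which proves the variance bound. With Lemma \ref{l:chaos} it follows that
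\begin{equation}\label{e:close}
\|\tN-T/\sqrt V\|_2\le Cm^{-1/2}.
\end{equation}

\noindent{\sc Normal approximation.} The $L^1$ Berry-Esseen inequality for independent summands \cite[Chapter 4]{CGS} gives
\[
d_W(T/\sqrt V,\xi)\le CV^{-3/2}\sum_i|a_i|^3\le C\max_i|a_i|/\sqrt V.
\]
By Lemma \ref{l:chaos} it remains to bound $M(e/2)^2/V$ when $e$ is an even degree of the system. We have
\[
\frac{M(e/2)^2}{M(e)}=\prod_{i<e/2}\frac{1+e/(m+2i+1)}{1+e/(2i+1)}\le\frac1{m+1}+\frac1{e+1},
\]
where we kept only the factor $i=0$, the others being at most $1$.

If $e=d$, then $V\ge k_*M(d)/8$, so $M(e/2)^2/V\le C(1/m+1/(k_*d))$. If $e>d$, then $M(e)\le M(d+1)=M(d)\frac{2d+1}{m+2d+1}$, so $M(e/2)^2\le3M(d)/m\le CV/m$. Together with \eqref{e:close}, this proves the theorem.\qed

\subsection{A fixed number of variables: proof of Theorem \ref{t:llt}}\label{s:fixed}

In this subsection and in Sections \ref{s:loc} and \ref{s:fold}, $d$ is large and constants may depend on $m$ and $\Lambda$. Lemma \ref{l:chaos} gives $\sigma^2\ge DM(d)/8\ge cn$.

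\subsubsection{Approximation by a locally dependent sum}

Let $\Sigma$ be the unit sphere of $\C^{m+1}$, and write $s\cdot z=\sum_is_iz_i$. Let $\rho(z,z')=\sqrt d\arccos|z\cdot\bar z'|$ be the rescaled projective distance, and $U(x,r)=\{z\in\Sigma:\rho(x,z)<r\}$. Define
\[
q_\ell(s,z)=\sqrt{\tfrac12\tbinom{m+d_\ell}m}\,\big[(s\cdot z)^{d_\ell}+(s\cdot\bar z)^{d_\ell}\big].
\]
The monomials are orthogonal on $\Sigma$, with $\int|z^{\boldsymbol j}|^2dz=m!\,\boldsymbol j!/(m+|\boldsymbol j|)!$. Hence $\int q_\ell(s,z)q_\ell(t,z)\,dz=\ip st^{d_\ell}$ for real $s,t$. We may therefore take
\[
Y_\ell(s)=\int_\Sigma q_\ell(s,z)\,W_\ell(dz),
\]
where $W=(W_1,\dots,W_m)$ consists of independent real white noises on $\Sigma$.

Choose a maximal family $(x_i)$ in real projective space with mutual $\rho$-distances at least $1/2$. It has $O(n)$ points, and a ball of radius $r\ge1$ contains $O(r^m)$ of them. Take a partition of unity $(\chi_i)$ with $\chi_i$ supported in $\{\rho(x_i,\cdot)\le3/4\}$ and with Lipschitz constants $O(1)$ for $\rho$. Then
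\[
N=\sum_iN_i,\qquad N_i=\sum_{\bY(t)=0}\chi_i(t).
\]
Let $N_i^{r}$ be the conditional expectation of $N_i$ given the noise in $U(x_i,r)$. The next two lemmas are proved in Sections \ref{s:loc} and \ref{s:fold}.

\begin{lemma}\label{l:loc}
Uniformly in $i$ and $d$, for $k,p\ge1$ and $r\ge0$,
\[
\Pb(N_i>k^m)\le Ce^{-ck},\qquad\|N_i-N_i^r\|_p\le C_pe^{-c_pr^2}.
\]
\end{lemma}

\begin{lemma}\label{l:fold}
There are constants $\eta\in(0,\frac12)$ and $p_0>0$ such that, for every $x\in S^m$, the system $g=(2\eta\ip x\cdot^{d_1},0,\dots,0)$ satisfies
\[
\Pb\big(N(\bY+g)=N(\bY)-2\big)\ge p_0.
\]
Moreover, if a deterministic system $g'$ of the same degrees satisfies $|g'(s)|=O(d^{-\infty})$ uniformly over $s=y+v/\sqrt d$, with $y\in S^m$, $v\in y^\perp\otimes\C$ and $|v|\le4$, then $\Pb(N(\bY+g-g')\ne N(\bY+g))=O(d^{-\infty})$.
\end{lemma}

We first bound the cumulants. If $x_{i_1},\dots,x_{i_p}$ have diameter $R>0$, they split into two nonempty groups at distance at least $R/p$. Replacing each $N_{i}$ by $N_i^{R/(2p)}$ makes the groups independent, so the joint cumulant vanishes. By Lemma \ref{l:loc} and H\"older's inequality, the joint cumulant of $N_{i_1},\dots,N_{i_p}$ is thus at most $C_pe^{-c_pR^2}$ in absolute value. Summing over the indices gives $\kappa_p=O(n)$. In particular $\sigma^2\asymp n$ and $\lambda_p=O(n^{1-p/2})$.

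From now on let $r=\log d$, and put
\[
\hN_i=\min(N_i^r,r^{2m}),\qquad \hN=\sum_i\hN_i.
\]
Lemma \ref{l:loc} gives, for each fixed $p$,
\begin{equation}\label{e:approx}
\|N-\hN\|_p=O(d^{-\infty}),\qquad \hat\kappa_p-\kappa_p=O(d^{-\infty}),
\end{equation}
where $\hat\kappa_p$ denotes the cumulants of $\hN$. Joining $i$ and $j$ when $\rho(x_i,x_j)<2r$ defines a dependency graph of degree $O(r^m)$. By Lemma \ref{l:FMN},
\begin{equation}\label{e:cum}
|\hat\kappa_p|/p!\le CnL^p\quad\text{for all }p\ge1,\qquad L=Cr^{3m}.
\end{equation}
Consequently $\E e^{i\zeta\hN}=\exp\sum_p\hat\kappa_p(i\zeta)^p/p!$ for $|\zeta|<1/L$.

\subsubsection{Frequencies away from zero}

We claim that
\begin{equation}\label{e:minor}
\sup_{n^{-2/5}\le|\zeta|\le\pi/2}|\E e^{i\zeta N}|=O(d^{-\infty}).
\end{equation}
By \eqref{e:approx} we may replace $N$ by $\hN$. For $|\zeta|\le L^{-4}$, the terms $p\ge3$ of the cumulant series add up to $O(n\zeta^2/L)$. Hence $|\E e^{i\zeta\hN}|\le e^{-cn\zeta^2}$, which suffices in this range.

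Now let $L^{-4}\le|\zeta|\le\pi/2$. Choose real points $s_1,\dots,s_J$ at mutual distances at least $6r$, with $J\ge cn/r^m$. Let $\mathcal G$ be generated by the noise outside $\bigcup_jU(s_j,r)$, and set
\[
S_j=\sum_{i:\,\rho(x_i,s_j)<2r}\hN_i,\qquad\Phi_j=\E[e^{i\zeta S_j}\mid\mathcal G].
\]
The variable $S_j$ depends only on the noise in $U(s_j,3r)$, and these sets are disjoint. The $\hN_i$ that appear in no $S_j$ are $\mathcal G$-measurable. Thus the $S_j$ are independent given $\mathcal G$, the $\Phi_j$ are independent, and
\begin{equation}\label{e:prod}
|\E e^{i\zeta\hN}|\le\prod_j\E|\Phi_j|\le\prod_j\big(1-\|e^{i\zeta S_j}-\Phi_j\|_2^2\big)^{1/2}.
\end{equation}

Fix $j$. Shift the first noise $W_1$ by $h=2\eta\,q_1(s_j,\cdot)\mathbf 1_{U(s_j,r)}$, whose $L^2$ norm is at most $1$. By the Cameron-Martin formula and the Cauchy-Schwarz inequality, $\E|\Psi(W+h)|\le\sqrt e\,\|\Psi\|_2$ for every $\Psi$. The shift changes neither $\Phi_j$ nor $\hN-S_j$. Therefore
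\begin{equation}\label{e:shift}
\E\big|e^{i\zeta\hN(W+h)}-e^{i\zeta\hN(W)}\big|\le(1+\sqrt e)\,\|e^{i\zeta S_j}-\Phi_j\|_2.
\end{equation}

The shift turns $\bY$ into $\bY+g-g'$. Here $g$ is as in Lemma \ref{l:fold} with $x=s_j$, and the only nonzero component of $g'$ is
\[
g'_1(s)=2\eta\int_{\Sigma\setminus U(s_j,r)}q_1(s,z)q_1(s_j,z)\,dz.
\]
By Cauchy-Schwarz and the kernel estimate \eqref{e:tail} below, $g'$ satisfies the hypothesis of Lemma \ref{l:fold}. By that lemma and \eqref{e:approx}, the left side of \eqref{e:shift} is at least
\[
\E\big|e^{i\zeta N(\bY+g)}-e^{i\zeta N(\bY)}\big|-O(d^{-\infty})\ge2p_0|\sin\zeta|-O(d^{-\infty})\ge cL^{-4}.
\]
So \eqref{e:prod} is at most $\exp(-cJL^{-8})=O(d^{-\infty})$, and \eqref{e:minor} follows.

\subsubsection{Fourier inversion}

Let $|\zeta|\le n^{-2/5}$ and $y=\sigma\zeta$, so that $|y|\le Cn^{1/10}$. By \eqref{e:approx} and \eqref{e:cum}, for a large enough fixed integer $P\ge k+1$,
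\[
\E e^{iy\tN}=e^{-y^2/2}\exp\Big(\sum_{p=3}^P\frac{\lambda_p(iy)^p}{p!}\Big)\big(1+O(n^{-k})\big)+O(d^{-\infty}).
\]
Consider $\varepsilon\mapsto\sum_{p=3}^P\lambda_p\varepsilon^{p-2}(iy)^p/p!$ on $[0,1]$. This function is $O(1)$, and its $j$-th derivative is $O(n^{-j/2}(1+|y|)^P)$. Taylor's formula for its exponential shows that the second exponential above equals
\[
\sum_{j<k}\Pi_j(iy)+O\big(n^{-k/2}(1+|y|)^{kP}\big).
\]
Together with \eqref{e:minor}, this gives
\[
\int_{|y|\le\pi\sigma/2}\Big|\E e^{iy\tN}-e^{-y^2/2}\sum_{j<k}\Pi_j(iy)\Big|\,dy=O(n^{-k/2}).
\]
Since $N\in D+2\mathbb Z$, for $a$ in this lattice
\[
\Pb(N=a)=\frac1{\pi\sigma}\int_{|y|\le\pi\sigma/2}e^{-iyx_a}\,\E e^{iy\tN}\,dy.
\]
As $\int_\R e^{-iyx}(iy)^pe^{-y^2/2}dy=2\pi H_p(x)\varphi(x)$, we obtain the bound on $\sup_a|e_k(a)|$.

Apply this bound with $k+3$ in place of $k$ to the $O(n^2)$ lattice points of $[0,D]$. Outside $[0,D]$ the probabilities vanish and $|x_a|\ge c\sqrt n$, so the Gaussian terms are negligible. Hence $\sum_a|e_{k+3}(a)|=O(n^{-k/2})$. The coefficients of $Q_j$ are $O(n^{-j/2})$, so the three extra terms also contribute $O(n^{-k/2})$. This proves the bound on $\sum_a|e_k(a)|$.

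Take $k=1$. Riemann sums of $\varphi$ with mesh $2/\sigma$ have error $O(1/\sigma)$, so the Kolmogorov distance is $O(n^{-1/2})$. Conversely, $\tN$ has an atom of mass at least $c/\sigma$, so this distance is at least $cn^{-1/2}$.\qed

\subsection{The criterion: proof of Theorem \ref{t:crit}}

\noindent{\sc Necessity.} Suppose that $\omega$ is bounded along a subsequence. We may assume that $d$ is constant, and that $m$ is constant or tends to infinity.

If $m$ is constant, then $\Var X\ge M(d)/8$ and $X\ge0$. So $\tN$ is bounded below by a constant and cannot converge to $\xi$.

If $m\to\infty$, then $d$ is even and $k_*$ is bounded. Thus $V\le k_*M(d)+mM(d+1)=O(m^{-d})$, whereas $M(d/2)^2\asymp m^{-d}$. By Lemma \ref{l:chaos}, some $a_i^2/V$ stays bounded away from $0$. Since $\sum_ia_i^2/V=1/2$,
\[
|\E e^{iT/\sqrt V}|=\prod_i(1+4a_i^2/V)^{-1/4}\ge e^{-1/2+c}
\]
for some $c>0$ independent of $m$. By \eqref{e:close}, $\tN$ does not converge to $\xi$.

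\medskip
\noindent{\sc Sufficiency.} Let $\omega\to\infty$. It is enough to extract from each subsequence a further one along which the CLT holds. If $m\to\infty$, Theorem \ref{t:high} applies. So assume that $m$ is fixed, which forces $d\to\infty$, and that each $d_\ell/d$ has a limit in $[1,\infty]$. Constants may now depend on $m$ and on these limits. Let $S$ be the set of indices with a finite limit. If $S$ contains every index, Theorem \ref{t:llt} applies. Otherwise put $X_S=\E[X\mid Y_\ell,\ \ell\in S]$.

\smallskip
\noindent{\bf Step 1.} We show that $\|X-X_S\|_2^2=o(d^{-m/2})$.

Let $X^*$ be the normalized count after resampling independently the equations outside $S$. Then $\E X_S^2=\E XX^*$. The Rice formula for pairs consisting of one zero of each system gives $\E XX^*\ge\int K^*d\nu$. Here $K^*\ge0$ is defined like $K$, with $\cA_\ell=\cB_\ell=\cC_\ell=\cD_\ell=0$ for $\ell\notin S$. Thus
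\[
\|X-X_S\|_2^2\le\frac1\mu+\int(K-K^*)\,d\nu,\qquad\frac1\mu=o(d^{-m/2}).
\]
Fix $\varepsilon\in(0,1)$. For $\theta\le\varepsilon/\sqrt d$ we have $\psi(u)\le C/d$. By Lemma \ref{l:K}(1), this range contributes at most $C\varepsilon d^{-m/2}$.

For $\theta\ge\varepsilon/\sqrt d$ and $\ell\notin S$, the four covariances are $O(\gamma_\ell)$, where $\gamma_\ell=e^{-d_\ell\theta^2/8}$ tends to $0$ uniformly in this range. The conditional law of $(G_\ell(s),G_\ell(t))$ therefore has a density with respect to the standard Gaussian law that is $1+O(\gamma_\ell)$ in $L^2$. The factors $(1-\cC_\ell^2)^{-1/2}$ are $1+O(\gamma_\ell)$ for $\ell\notin S$, and at most $C_\varepsilon$ for $\ell\in S$. The product of the two determinants has bounded second moment. Cauchy-Schwarz then gives $|K-K^*|\le C_\varepsilon\sum_{\ell\notin S}\gamma_\ell$, whose integral is at most $C_\varepsilon\sum_{\ell\notin S}d_\ell^{-m/2}=o(d^{-m/2})$. Letting $\varepsilon\to0$ proves the claim.

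Since $\Var X\ge cd^{-m/2}$, it remains to prove the CLT for $X_S$, and we know that $\Var X_S\ge cd^{-m/2}$.

\smallskip
\noindent{\bf Step 2.} Apply \eqref{e:rice1} to functions $\Psi$ of $(Y_\ell)_{\ell\in S}$. The rows of $G(t)$ outside $S$ are independent standard normal vectors, whatever the degrees. Hence $X_S$ does not depend on the degrees outside $S$, and we may replace all of them by $d$.

The new system falls under Section \ref{s:fixed}. Denote its mean by $\mu'\asymp n$. By \eqref{e:approx},
\[
\mu'X_S=\sum_i\E[\hN_i\mid W_\ell,\ \ell\in S]+O(d^{-\infty})\quad\text{in }L^2.
\]
The summands have the same bound and the same dependency graph as the $\hN_i$, and the variance of the sum is at least $cn$. By Lemma \ref{l:FMN}, its standardized cumulant of order $p\ge3$ is $O(n^{1-p/2}L^p)$, which tends to $0$. The method of moments concludes the proof.\qed

\section{Technical proofs}

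\subsection{Correlated determinants and the Rice kernel}\label{s:kernel}

Let $\beta_k$ be the squared mean of the norm of a standard normal vector of $\R^k$. Then $\beta_k=k-\frac12+O(1/k)$ and $\beta_k\ge k/2$.

\begin{lemma}\label{l:det}
Let $G,G'$ be jointly Gaussian $k\times k$ matrices, each one standard. Assume that the pairs of corresponding columns are independent, with a common cross-covariance matrix $R$. Put $y=\operatorname{tr}(RR^\top)/k$. Then $\E f(G)f(G')\le C\sqrt k$, and for $y\le1/2$,
\[
\E f(G)f(G')\le1+\Big(\frac12+\frac Ck\Big)y+2y^2.
\]
\end{lemma}

\begin{proof}
Multiplying $G$ and $G'$ on the left by orthogonal matrices, we may assume that $R$ is diagonal, with entries $r_i\in[0,1]$. Expand $f$ in orthonormal Hermite polynomials. Let $\pi_E$ be the sum of the squared coefficients of the terms that involve exactly the rows in $E$. As $f$ is even in each row, these terms have degree at least $2$ in every row of $E$. Mehler's formula gives
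\[
\E f(G)f(G')\le\sum_E\pi_E\prod_{i\in E}r_i^2.
\]
The conditional expectation of $f$ given $j$ rows is proportional to the $j$-dimensional volume that they span. This volume is a product of independent chi variables with $k,\dots,k-j+1$ degrees of freedom. Let $I_i=\int_0^{\pi/2}\sin^i\vartheta\,d\vartheta$; evaluating in Gamma functions shows that $i/\beta_i=I_{i-1}/I_i$. So, for $|E'|=j$,
\[
\sum_{E\subset E'}\pi_E=\prod_{i=k-j+1}^k\frac i{\beta_i}=\frac{I_{k-j}}{I_k}.
\]
In particular $\E f^2=I_0/I_k\le C\sqrt k$, which gives the first bound.

Writing $x=\sin\vartheta$, M\"obius inversion gives $\pi_E=I_k^{-1}\int x^{k-|E|}(1-x)^{|E|}d\vartheta$. By the inequality of arithmetic and geometric means,
\[
\E f(G)f(G')\le\frac1{I_k}\int\prod_i\big(x+r_i^2(1-x)\big)d\vartheta\le\frac1{I_k}\int\big(x+y(1-x)\big)^kd\vartheta=\sum_jb_jy^j,
\]
where $b_j=\binom kjI_k^{-1}\int x^{k-j}(1-x)^jd\vartheta$. Here $b_0=1$ and $b_1=k(k/\beta_k-1)=\frac12+O(1/k)$. Finally, $d\vartheta=(1-x)^{-1/2}(1+x)^{-1/2}dx$ with $1\le1+x\le2$. Hence, for $j\ge1$,
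\[
b_j\le\sqrt2\binom kj\frac{\mathrm B(k-j+1,j+\frac12)}{\mathrm B(k+1,\frac12)}=\sqrt2\,\frac{(\frac12)_j}{j!}\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:K}]
Work under the conditioning $\bY(s)=\bY(t)=0$. Let $a,b$ be the first columns of $G(s),G(t)$; they are independent of the other columns. Then $|\det G(s)|$ is $|a|$ times the absolute determinant of the other columns projected on $a^\perp$, and likewise for $G(t)$.

Given $a,b$, the projected matrices satisfy the assumptions of Lemma \ref{l:det} with $k=m-1$. Their cross-covariance is a compression of $\operatorname{diag}(\cD_\ell)$, so $y\le\sum\cD_\ell^2/(m-1)$. Therefore
\begin{equation}\label{e:three}
K\le\prod_\ell(1-\cC_\ell^2)^{-1/2}\cdot\frac{\E|a||b|}{\beta_m}\cdot F,
\end{equation}
where $F$ is either bound of Lemma \ref{l:det} ($F=1$ if $m=1$).

\smallskip
\noindent{\sc Point 1.} Take $F=C\sqrt m$ and use $\E|a||b|\le\sum(1-\delta_\ell)\le\sum(1-\cC_\ell^2)$. In each term one singular factor cancels, so $K\le C\sqrt m\,(1-u^d)^{-(m-1)/2}$.

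\smallskip
\noindent{\sc Point 2.} If $u^d\le1/m$, then $\cC_\ell^2\le1/m$, $\cD_\ell^2\le m^{-1/2}$ and $\cA_\ell^2\le\delta_\ell\le m^{-1/4}$. For large $m$ it follows that $w\le2$, $\delta_\ell\le\min(\frac12,2\cA_\ell^2)$ and $y\le\frac12$. Put $\mathcal E=w^2+w/m$. The first and third factors of \eqref{e:three} are at most
\[
1+\sum\frac{\cC_\ell^2}2+C\mathcal E\qquad\text{and}\qquad1+\sum\frac{(m-1)\cD_\ell^2}{2m^2}+C\mathcal E.
\]

For the second factor write $|a|=h(Z)$ and $|b|=h(Z')$, where $h(z)^2=\sum(1-\delta_\ell)z_\ell^2$. The vectors $Z,Z'$ are standard normal, and their $\ell$-th coordinates have correlation $\varrho_\ell=\tau_\ell/(1-\delta_\ell)$. Let $\bar\delta=\frac1m\sum\delta_\ell\le2w$. The direction $e=Z/|Z|$ is independent of $|Z|$, so Jensen's inequality gives
\[
(\E h)^2\le\beta_m(1-\bar\delta)\le\beta_m\Big(1-\sum\frac{\cA_\ell^2}m\Big).
\]
The function $h$ is even in each coordinate. Every multi-index $\gamma\ne0$ in its Hermite expansion thus has even entries, and satisfies $\varrho^\gamma\le\frac12\sum\gamma_\ell\varrho_\ell^2$. By Mehler's formula,
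\[
\Cov(|a|,|b|)\le\frac12\sum_\ell\varrho_\ell^2\,\E(\partial_\ell h)^2=\frac12\sum_\ell\tau_\ell^2\,\E\frac{e_\ell^2}{1-\sum_j\delta_je_j^2}\le\frac{1+6\bar\delta}{2m}\sum_\ell\tau_\ell^2.
\]
The last step uses $(1-x)^{-1}\le1+2x$ on $[0,\frac12]$ and $\E e_\ell^2e_j^2\le3/m^2$.

Since $\delta_\ell/m\le2w_\ell$ and $2|\cB_\ell\cC_\ell|/m\le w_\ell$, we have $\tau_\ell^2/m^2\le\cB_\ell^2/m^2+6w_\ell^2$. Hence
\[
\frac{\E|a||b|}{\beta_m}\le1-\sum\frac{\cA_\ell^2}m+\sum\frac{\cB_\ell^2}{2m^2}+C\mathcal E.
\]
Multiplying the three bounds gives $K\le1+K_2+C\mathcal E$.

\smallskip
\noindent{\sc Point 3.} For integers $0\le j\le i\le\min(4,p)$, formula \eqref{e:beta} gives
\[
\frac1{M(p)}\int u^{p-i}(1-u)^j\,d\nu=\frac{(\frac m2)_j\,(\frac{m+1}2+p-i+j)_{i-j}}{(p-i+\frac12)_i}\le C\,\frac{m^j(mp)^{i-j}}{p^i}=C\,\frac{m^i}{p^j}.
\]
From the explicit covariances,
\[
w_\ell\le C\sum_{0\le j\le i\le2}m^{-i}u^{d_\ell-i}\big(d_\ell(1-u)\big)^j.
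\]
Taking $p=d_\ell$ and then $p=2d_\ell$, we get $\int w_\ell\,d\nu\le CM(d_\ell)$ and $\int w_\ell^2\,d\nu\le CM(2d_\ell)$. Moreover,
\[
\frac{M(2d_\ell)}{M(d_\ell)}\le\Big(1+\frac m{4d_\ell}\Big)^{-d_\ell}\le\Big(1+\frac m8\Big)^{-2}.
\]
We conclude using $w^2\le m\sum w_\ell^2$.
\end{proof}

\subsection{Localization}\label{s:loc}

For $x\in S^m$ identify $x^\perp$ with $\R^m$. For a system $P$ put $P^x(v)=P(x+v/\sqrt d)$, $v\in\C^m$. For a polynomial map $F$ let $\|F\|$ be its supremum on the complex ball $|v|\le4$. By Cauchy's inequalities, $\|F\|$ controls the $C^2$ norm of $F$ on $B_3$.

Let $s=x+v/\sqrt d$ with $|v|\le5$, and let $\vartheta=\arccos|x\cdot z|$. Then $|s\cdot z|\le\cos\vartheta+5\sin\vartheta/\sqrt d\le\exp(-\vartheta^2/4+5\vartheta/\sqrt d)$. Consequently
\begin{equation}\label{e:peak}
|s\cdot z|^j\le Ce^{-\rho(x,z)^2/8}\qquad(d-1\le j\le\Lambda d).
\end{equation}
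The set $U(x,r)$ has measure at most $r^{2m}d^{-m}$, and $\binom{m+d_\ell}m\le Cd^m$. Hence, for all $r\ge0$,
\begin{equation}\label{e:tail}
\int_{\Sigma\setminus U(x,r)}|q_\ell(s,z)|^2\,dz\le Ce^{-r^2/8}.
\end{equation}

Call a Gaussian polynomial map $F:\R^m\to\R^m$, not necessarily centered, \emph{regular} if
\begin{itemize}
\item $\E|F(v)|^2\le C$ for complex $|v|\le5$;
\item the density of $(F(v),DF(v))$ is at most $C$ for $v\in B_2$.
\end{itemize}
The first condition and the sub-mean value inequality show that $\|F\|$ has a Gaussian tail.

The Taylor coefficients of $Y_\ell^x$ at $0$ are independent. The one of multi-index $\gamma$ has variance at most $\Lambda^{|\gamma|}/\gamma!$, and at least $1/(2\gamma!)$ when $\gamma$ is fixed and $d$ is large. The coefficients of order at most one already make the covariance matrix of $(\bY^x(v),D\bY^x(v))$ uniformly positive definite on $B_2$. So $\bY^x$ is regular.

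Let $s_{\min}$ denote the smallest singular value, let $Z(F)$ be the number of zeros of $F$ in $B_1$, and set
\[
\Delta(F)=\min_{B_2}\big(|F|+s_{\min}(DF)\big).
\]

\begin{lemma}\label{l:trans}
\begin{enumerate}
\item Suppose $\Delta(F)>0$ and $\varepsilon=\|H\|_{C^1(B_2)}\le\Delta(F)/8$. For $0\le\lambda\le1$, all zeros of $F+\lambda H$ in $B_2$ are nondegenerate. Each zero in $B_1$ of either $F$ or $F+H$ continues along this homotopy to a zero of the other map, at distance at most $2\varepsilon/\Delta(F)$. Distinct zeros have distinct continuations.
\item If $F$ is regular, then $\Pb(\Delta(F)\le\varepsilon)\le C\sqrt\varepsilon$ and $\Pb(Z(F)>k^m)\le Ce^{-ck}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. At a zero of $F+\lambda H$ we have $|F|\le\varepsilon$, so $s_{\min}(DF+\lambda DH)\ge\Delta(F)-2\varepsilon$. By the implicit function theorem, zeros move with speed at most $2\varepsilon/\Delta(F)\le1/4$ and never meet.

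2. We may assume $\varepsilon<1$. Let $A=\varepsilon^{-1/(2m^2+2m)}$. On the event $\{\Delta(F)\le\varepsilon,\ \|F\|\le A\}$, the set of $v\in B_2$ where
\[
|F(v)|+s_{\min}(DF(v))\le2\varepsilon\quad\text{and}\quad|DF(v)|\le CA
\]
has volume at least $c(\varepsilon/A)^m$. A matrix with $s_{\min}\le2\varepsilon$ has a column within $C\varepsilon$ of the span of the others. By the density bound, the expected volume of that set is therefore at most $C\varepsilon^{m+1}A^{m^2-1}$. Markov's inequality gives
\[
\Pb(\Delta(F)\le\varepsilon)\le C\varepsilon A^{m^2+m}+\Pb(\|F\|>A)\le C\sqrt\varepsilon.
\]

Next let $F+H$ be the Taylor polynomial of $F$ of degree $k$. Then $\|H\|_{C^1(B_2)}\le C(3/4)^k\|F\|$. Outside an event of probability $Ce^{-ck}$ we have $8\|H\|_{C^1(B_2)}\le(7/8)^k<\Delta(F)$. In that case, by part 1, $Z(F)$ is at most the number of nondegenerate zeros of $F+H$. By B\'ezout's theorem this number is at most $k^m$.
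\end{proof}

\begin{proof}[Proof of Lemma \ref{l:loc}]
Let $F=\bY^{x_i}$. In this chart $\chi_i$ is supported in $B_1$, so $N_i\le Z(F)$. This gives the tail bound, and bounds all moments. We may then assume that $r$ is large.

Resample the noise outside $U(x_i,r)$, obtaining $F'$ and $N_i'$. Jensen's inequality gives $\|N_i-N_i^r\|_p\le\|N_i-N_i'\|_p$. By \eqref{e:tail} and the sub-mean value inequality, $\E\|F-F'\|^2\le Ce^{-r^2/8}$.

Put $\varepsilon=e^{-r^2/64}$. Outside an event of probability $Ce^{-cr^2}$ we have $\|F-F'\|\le\varepsilon^2$ and $\Delta(F)>\varepsilon$. Pairing the zeros by Lemma \ref{l:trans}(1) then gives $|N_i-N_i'|\le C\varepsilon(Z(F)+Z(F'))$. On the exceptional event we use H\"older's inequality and the moment bounds.
\end{proof}

\subsection{Removing two roots}\label{s:fold}

\begin{proof}[Proof of Lemma \ref{l:fold}]
To an affine map $\alpha:\R^m\to\R^m$ associate the system
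\[
\hat\alpha_\ell(s)=\ip xs^{d_\ell}\alpha_\ell(0)+\sqrt d\,\ip xs^{d_\ell-1}\ip{\nabla\alpha_\ell}s,
\]
so that $\hat\alpha^x=\alpha$. Let $|\alpha|$ be the Euclidean norm of the coefficients, and let $\mathbf e$ be the constant map $(1,0,\dots,0)$. Then $g=2\eta\hat{\mathbf e}$. With $\rho_i=\rho(x,x_i)$, estimate \eqref{e:peak} gives
\begin{equation}\label{e:aff}
\|\hat\alpha^{x_i}\|\le C|\alpha|(1+\rho_i)e^{-\rho_i^2/8}\le C|\alpha|e^{-\rho_i^2/10}.
\end{equation}
Write $\bY=\bY_0+\hat\alpha_0$, where the affine part of $F=\bY_0^x$ is exactly $(0,v_2,\dots,v_m)$. The Gaussian affine map $\alpha_0$ is independent of $\bY_0$.

By \eqref{e:aff}, there is a constant $R\ge m$ such that $\bY_0^{x_i}$ is regular whenever $\rho_i\ge R$. Indeed, in those charts subtracting $\hat\alpha_0$ changes the covariance matrix of the value and derivative by an arbitrarily small amount. We fix $R$, then a small constant $\varepsilon$, and lastly a much smaller $\eta$.

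\smallskip
\noindent{\bf Step 1: near $x$.} Let $E_1$ be the event
\[
\|F-(v_1^2,v_2,\dots,v_m)\|_{C^2(B_{R+3})}\le\varepsilon.
\]
Its probability is at least some $p_1>0$ independent of $d$ and $\eta$. Indeed, the Taylor terms beyond a large fixed order contribute at most $\varepsilon/2$ with probability at least $1/2$. The finitely many remaining coefficients of order at least two are independent of these terms and of each other, with variances bounded above and below.

Assume $E_1$ and $|\alpha|\le2\eta$. Then $F+\alpha$ has no zero in $B_{R+3}\setminus B_{1/2}$. By the implicit function theorem, its last $m-1$ equations define in $[-1,1]^m$ a graph $(v_2,\dots,v_m)=\gamma(v_1)$, where $\gamma$ has $C^2$ norm $O(\varepsilon)$. (For $m=1$ there is no $\gamma$.) The function
\[
\phi(v_1)=(F+\alpha)_1(v_1,\gamma(v_1))
\]
satisfies $\phi''\ge1$ and $\phi(\pm1)>0$.

Suppose that $|\alpha\mp\eta\mathbf e|\le\eta^2$. Since $F(0)=0$ and $DF_1(0)=0$, we get
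\[
\gamma(0)=O(\eta^2),\qquad\phi(0)=\pm\eta+O(\eta^2),\qquad\phi'(0)=O(\eta^2).
\]
By convexity, $F+\alpha$ has exactly two zeros in $B_{1/2}$ when $|\alpha+\eta\mathbf e|\le\eta^2$, and none when $|\alpha-\eta\mathbf e|\le\eta^2$.

\smallskip
\noindent{\bf Step 2: away from $x$.} Let $E_2$ be the event that $\Delta(\bY_0^{x_i})>\sqrt\eta\,e^{-\rho_i^2/10}$ for all $i$ with $\rho_i\ge R$. By Lemma \ref{l:trans}(2), for small $\eta$,
\[
\Pb(E_2^c)\le C\eta^{1/4}\sum_ie^{-\rho_i^2/20}\le C\eta^{1/4}\le p_1/2.
\]
Assume $E_1\cap E_2$ and $|\alpha|\le2\eta$. By \eqref{e:aff} and Lemma \ref{l:trans}(1), all zeros of $\bY_0+\hat\alpha$ in the compact set $\{\rho(x,\cdot)\ge R+1\}$ are nondegenerate. By Step 1, none lies on its boundary. Their number is therefore the same for all $|\alpha|\le2\eta$. The complement of this set is covered by the ball $B_{R+3}$ of the chart at $x$.

\smallskip
\noindent{\bf Step 3.} The event $|\alpha_0+\eta\mathbf e|\le\eta^2$ is independent of $E_1\cap E_2$, and its probability is bounded below uniformly in $d$. When all three events occur, adding $g$ removes the two zeros near $x$ and preserves the number of the others. This proves the first assertion.

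For the second, each $(\bY+g)^{x_i}$ is regular. By Lemma \ref{l:trans} and a union bound over the $O(n)$ charts, with probability $1-O(d^{-\infty})$ all zeros of $\bY+g-\lambda g'$ are nondegenerate for all $\lambda\in[0,1]$. Their number is then independent of $\lambda$.
\end{proof}

\subsection{Ancillary computations}\label{s:anc}

\begin{proof}[Proof of Lemma \ref{l:chaos}]
The covariances of Section 4.3 give $\Cov(T(s),T(t))=K_2(\theta)$. Hence $\Var T=\int K_2\,d\nu$.

Next we show that $\E XT=\E T^2$. Fix $t$. Since $T$ is a centered quadratic form, $\E[T\mid\bY(t),G(t)]$ is a linear combination of Hermite polynomials of degree two in the entries of $(\bY(t),G(t))$. On such polynomials, the two linear forms
\[
\Psi\mapsto\E[f(G(t))\Psi\mid\bY(t)=0]\qquad\text{and}\qquad\Psi\mapsto\E[T(t)\Psi]
\]
coincide. Indeed, both vanish on products of distinct entries, by sign symmetry, and both send $Y_\ell^2-1$ to $-1$. Both send $G_{\ell j}^2-1$ to $1/m$: for the first form, this holds because $f$ is homogeneous of degree $m$, so that $\E[f(G)\sum G_{\ell j}^2]=m^2+m$. Integrating in $t$ and using \eqref{e:rice1}, we obtain $\E XT=\E T^2$. Therefore $\E(X-1-T)^2=\Var X-\Var T$.

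Finally, expand $Y_\ell$ in orthonormal spherical harmonics; the coefficients are independent. The contribution of $Y_\ell$ to $T$ becomes $\sum a_i(\xi_i^2-1)$, where the $a_i$ are the eigenvalues of the integral operator with kernel
\[
-\frac12\Big(1+\frac{\Delta_{S^m}}{md_\ell}\Big)\ip st^{d_\ell}=-\frac{d_\ell-1}{2m}\,\ip st^{d_\ell-2}\big(1-\ip st^2\big).
\]
Here $\Delta_{S^m}$ is the spherical Laplacian, which acts on functions of $x=\ip st$ as $(1-x^2)\partial_x^2-mx\,\partial_x$. The variance of this contribution is
\[
2\sum a_i^2=\frac{(d_\ell-1)^2}{2m^2}\int u^{d_\ell-2}(1-u)^2\,d\nu.
\]
By \eqref{e:beta}, this is the $\ell$-th term of \eqref{e:V}, and it lies between $M(d_\ell)/8$ and $M(d_\ell)/2$.

The constant harmonic has eigenvalue $-\frac12\int\ip st^{d_\ell}dt$. This equals $-M(d_\ell/2)/2$ for even $d_\ell$, and $0$ for odd $d_\ell$. Every other space of harmonics has dimension at least $m+1$, so its eigenvalue satisfies $2(m+1)a_i^2\le V$.
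\end{proof}

\end{document}
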